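\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}

\newcommand{\C}{$C^*$-algebra}
\newcommand{\Cs}{$C^*$-algebras}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{{\rm index}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\espai}{\vskip 0.4cm}

\begin{document}
\title[Unitary groups and real rank zero]{Unitary groups and index theory for
\boldmath $C^*$-algebras with real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$C^*$-algebra, real rank zero, unitary group, non-stable $K$-theory,
weak cancellation, index.}

\begin{abstract}
Let $A$ be any \C\ with real rank zero. We determine the homotopy groups
$\pi_k(U(A))$, $k\geq 1$, of its unitary group, with no assumption of
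cancellation, comparison or finite stable rank. They all agree with the
$K$-groups of $A$ exactly when $A$ has no finite-dimensional irreducible
representations. In general they are built from a $K$-group and from the
homotopy groups of the classical groups $U(d)$. It follows that a connected
family of Fredholm elements, relative to an arbitrary ideal with real rank zero,
can be perturbed to a family of invertibles if and only if its index vanishes and
one of its members can be perturbed to an invertible.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question of non-stable $K$-theory is how much of the $K$-theory of a \C\
$A$ is visible without passing to matrices. It concerns the natural maps
$$\kappa_k:\pi_k(U(A))\to K_{k+1}(A),\qquad k\geq 0,$$
where $U(A)$ is the unitary group and the index of the $K$-group is read modulo
$2$. Rieffel proved that they are isomorphisms for the irrational noncommutative
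tori \cite{rie}, and Thomsen developed the general theory, under the name of
$K$-stability \cite{th}. Zhang obtained the same conclusion for non-elementary
simple \Cs\ with real rank zero and stable rank one \cite{zh2}, and for purely
infinite simple \Cs\ \cite{zh3}. The $\mathcal Z$-stable case is due to Jiang
(\cite{jiang}, see also \cite{hua}), and AF algebras were treated by Seth and
Vaidyanathan \cite{sv}. Each of these results rests on some form of cancellation,
infiniteness or tensorial absorption.

For general \Cs\ with real rank zero, attention has centred on degree zero. Lin
showed that $\kappa_0$ is always injective \cite{lin2}. Ara, Goodearl, O'Meara
and Raphael proved that it is surjective in the presence of weak cancellation
\cite{agor}. Under the same hypothesis on an ideal, Perera, and independently
Brown, proved that a Fredholm element of index zero can be perturbed to an
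invertible one (\cite{per}, Theorem 3.1). Brown and Pedersen have parallel
results for extremally rich \Cs, for which they also study the surjectivity of
$\kappa_1$ \cite{bp2}. Whether weak cancellation follows from real rank zero is
the $C^*$-algebraic form of the separativity problem posed in \cite{agop}.

We show that weak cancellation plays no role above degree zero. If $A$ has real
rank zero and no irreducible representation of dimension less than $n$, then
$\kappa_k$ is bijective for $1\leq k\leq 2n-1$ and surjective for $k=2n$. This is
the range in which the homotopy groups of $U(n)$ are stable, and it cannot be
improved. The same theorem (Theorem \ref{main}) describes $\pi_k(U(A))$ for every
$k\geq 1$ and every $A$ with real rank zero. In particular, we always have
$$\pi_1(U(A))\cong K_0(A)\qquad\mbox{and}\qquad \pi_2(U(A))\cong K_1(A).$$
From this work we derive an index theorem for families, valid for every ideal
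with real rank zero (Theorem \ref{index}). For ideals with weak cancellation it
extends Perera's lifting criterion from single elements to families over any
finite complex.

As in \cite{rie}, the problem is to show that certain spaces of left invertible
elements are highly connected. The usual tool is the density of such elements,
which is a stable rank condition and is not available here. We use instead a
theorem of Lin \cite{lin1} to cover the identity component of the unitary group
by charts in which one coordinate is self-adjoint. In these charts real rank zero
suffices for a general position theorem (Proposition \ref{genpos}). The argument
applies only to the identity component and depends on the involution. It
therefore does not decide the surjectivity of $\kappa_0$, and it gives no
analogue for general exchange rings.

Throughout, ideals are closed and two-sided, and maps are continuous. We write
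$U(A)$ for the group of unitaries in $1+A$, where a unit is adjoined to $A$; for
unital $A$ this is identified with the usual unitary group. We put
$U_m(A)=U(M_m(A))$, so that $K_{k+1}(A)=\varinjlim_m\pi_k(U_m(A))$ by Bott
periodicity. For a projection $e$, the direct sum of $m$ copies of $e$ is denoted
by $e^{(m)}$. An element $x\in Ae$ is {\it left invertible on $e$} if $x^*x$ is
invertible in $eAe$ (a condition that holds trivially if $e=0$). If $A$ acts
faithfully on a Hilbert space $H$, this says that $x$ is bounded below on $eH$.

\section{Preliminary results}

A \C\ has {\it real rank zero} if its self-adjoint elements with finite spectrum
are dense among all self-adjoint elements. We shall use the following facts.
\begin{itemize}
\item[(R1)] Real rank zero passes to hereditary subalgebras, quotients and matrix
algebras. A \C\ with real rank zero has an approximate unit of projections, and
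projections lift from its quotients. If it is unital, its invertible self-adjoint
elements are dense in the self-adjoint part \cite{bp1}.
\item[(R2)] If $p\precsim q_1\oplus\dots\oplus q_r$ for projections over a \C\
with real rank zero, then $p$ is an orthogonal sum $p_1+\dots+p_r$ with
$p_i\precsim q_i$ \cite{zh1}.
\item[(R3)] In a unital \C\ with real rank zero, every unitary in the identity
component is a limit of unitaries with finite spectrum \cite{lin1}.
\end{itemize}

Given projections $e,w\in A$ and $n\geq 0$, we write $e\prec_n w$ if $\varphi(w)$
has rank at least $n$ for every irreducible representation $\varphi$ of $A$ with
$\varphi(e)\neq 0$. This relation passes to subprojections of $e$. Our first
lemma is a variant of the divisibility results in \cite{pr}.

\begin{lem}
\label{rank}
Let $A$ have real rank zero, let $e\in A$ be a projection, let $B$ be a
hereditary subalgebra of $A$, and let $n\geq 1$. Suppose that $\varphi(B)H_\varphi$
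spans a space of dimension at least $n$ for every irreducible representation
$\varphi$ with $\varphi(e)\neq 0$. Then $e$ is a finite orthogonal sum of
projections $e_i$ such that, for each $i$, the algebra $B$ contains $n$ mutually
orthogonal projections equivalent to $e_i$.
\end{lem}
\pf Call a projection {\it small} if $B$ contains $n$ orthogonal copies of it,
and let $J$ be the ideal generated by the small projections. If $e\in J$, then
$e$ is subequivalent to a finite direct sum of small projections, and (R2)
finishes the proof.

Otherwise, choose an irreducible representation $\varphi$ with $\varphi(J)=0$ and
$\varphi(e)\neq 0$. By Kadison's transitivity theorem there is a self-adjoint
$b\in B$ such that $1,\dots,n$ are eigenvalues of $\varphi(b)$. Approximating $b$
by a self-adjoint element of $B$ with finite spectrum, we find orthogonal
projections $p_1,\dots,p_n\in B$ with $\varphi(p_i)\neq 0$.

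Let $f$ be any projection with $\varphi(f)\neq 0$. By irreducibility there is
$x\in p_iAf$ with $\varphi(x)\neq 0$. By (R1), the hereditary subalgebra generated
by $x^*x$ contains a projection $f'$ with $\varphi(f')\neq 0$. It satisfies
$f'\leq f$ and $f'\precsim p_i$. Starting from $f=p_1$ and doing this for
$i=2,\dots,n$, we reach a small projection outside the kernel of $\varphi$. This
is a contradiction.\qed
\espai
The next lemma is well known, and we include the short argument.

\begin{lem}
\label{lift}
Let $J$ be an ideal of a \C\ $A$ with real rank zero. The inclusion of any
finite-dimensional $C^*$-subalgebra of $A/J$ lifts to a $*$-homomorphism into $A$.
\end{lem}
\pf By (R1), the diagonal matrix units lift, one after another, to mutually
orthogonal projections. So it is enough to consider one block, with matrix units
$e_{ij}$ and orthogonal lifts $p_i$ of the $e_{ii}$. Choose lifts
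$x_i\in p_iAp_1$ of $e_{i1}$. The elements $p_1-x_i^*x_i$ lie in $p_1Jp_1$, so
there is a projection $c\in p_1Jp_1$ such that every $x_i(p_1-c)$ is left
invertible on $p_1-c$. If $v_i$ is the polar part of $x_i(p_1-c)$, then the
$v_iv_j^*$ are matrix units lifting the $e_{ij}$.\qed
\espai
For $d\geq 1$, let $A_d$ be the intersection of the kernels of the irreducible
representations of $A$ of dimension less than $d$; thus $A_1=A$. The irreducible
representations of $A_d$ are the restrictions of those of $A$ of dimension at
least $d$ (\cite{dix}, 3.6.3). Hence $A_d/A_{d+1}$ is $d$-homogeneous, that is,
all its irreducible representations have dimension $d$. We denote its spectrum by
$X_d$. For an abelian group $G$, we write $C_c(X_d,G)$ for the group of locally
constant, compactly supported functions from $X_d$ to $G$.

\begin{lem}
\label{homog}
Let $A$ have real rank zero, and put $D=A_d/A_{d+1}$. Then $D$ is the closure of
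a directed union of direct summands of the form $C(Y,M_d)$, with $Y$ compact and
totally disconnected. Moreover,
$$\pi_k(U(D))\cong C_c(X_d,\pi_k(U(d))),$$
and the map $\kappa_k$ for $D$ is bijective if $k<2d$ and surjective if $k=2d$.
\end{lem}
\pf The space $X_d$ is locally compact and Hausdorff, and $D$ is the algebra of
sections vanishing at infinity of a locally trivial $M_d$-bundle over it
\cite{fell}. The support of a projection in $D$ is compact and open. Every ideal
of $D$ is generated by projections, so these supports form a basis for $X_d$. A
compact open set $Y$ is therefore a finite disjoint union of compact open sets
over which the bundle is trivial. This gives the first assertion.

Each $C(Y,M_d)$ is the direct limit of the finite-dimensional algebras determined
by the clopen partitions of $Y$. Homotopy groups of unitary groups commute with
direct limits, so evaluation at the points of $X_d$ gives the stated isomorphism.
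(It does not depend on the trivializations, since the automorphism group of $M_d$
is connected.) Under it, $\kappa_k$ is induced by
$\pi_k(U(d))\to\pi_k(U(\infty))$, which is bijective for $k<2d$ and surjective
for $k=2d$.\qed
\espai
An open subset $G$ of a metric space $Y$ will be called {\it $n$-dense} if every
map from a finite simplicial complex of dimension at most $n$ into $Y$ is a
uniform limit of maps into $G$. The following criteria belong to the theory of
locally homotopy negligible sets (see \cite{tor}).

\begin{lem}
\label{top}
Let $G$ be an open subset of a metric space $Y$.
\begin{itemize}
\item[$(a)$] Suppose that $G$ is dense, and that for all $y\in Y$ and $\eps>0$
there is $\delta>0$ such that, for $0\leq j<n$, every map
$S^j\to G\cap B(y,\delta)$ extends to a map $D^{j+1}\to G\cap B(y,\eps)$. Then
$G$ is $n$-dense.
\item[$(b)$] Suppose that $Y$ is covered by open sets $V$, each with a
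homeomorphism onto a Banach space that carries $G\cap V$ onto an $n$-dense set.
Let $X$ be a finite simplicial complex of dimension at most $n$, let
$\alpha:X\to Y$ be a map, and let $X_0\subseteq\alpha^{-1}(G)$ be closed. Then
$\alpha$ is a uniform limit of maps $X\to G$ that agree with $\alpha$ on $X_0$.
\end{itemize}
\end{lem}
\pf $(a)$. Let $\alpha:X\to Y$ be given, with $\dim X\leq n$, and let $\eps_n>0$.
By compactness, $\delta$ can be chosen uniformly for $y\in\alpha(X)$. Choose
$\eps_{n-1},\dots,\eps_0>0$ successively so that $2\eps_j\leq\eps_{j+1}$ and
$\delta=2\eps_j$ works for $\eps=\eps_{j+1}$. Subdivide $X$ so that the image of
each simplex has diameter less than $\eps_0$, and pick a vertex $v_\Delta$ of each
simplex $\Delta$.

We define $\beta:X\to G$ by induction on the skeleta, in such a way that
$\beta(\Delta)\subseteq B(\alpha(v_\Delta),\eps_j)$ when $\dim\Delta=j$. For $j=0$
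this is possible by density. If $\dim\Delta=j+1$, then $\beta(\partial\Delta)$
lies in $B(\alpha(v_\Delta),2\eps_j)$, so $\beta$ extends over $\Delta$ as
required. The resulting map is within $2\eps_n$ of $\alpha$.

$(b)$. Subdivide $X$ so that every simplex is mapped into one of the sets $V$,
and every simplex meeting $X_0$ is mapped into $G$. Treat the other simplices
$\Delta$ one at a time. In the Banach space coordinates of the relevant $V$,
approximate $\alpha|_\Delta$ by a map into $G$. Extend the difference, without
increasing its norm, to a function supported in a compact neighbourhood of
$\Delta$ contained in $\alpha^{-1}(V)\setminus X_0$, and add it to $\alpha$. If
the change is small enough, every simplex is still mapped into its set $V$, and
the simplices that were mapped into $G$ still are.\qed

\section{Homotopy groups of unitary groups}

In this section $A$ has real rank zero and acts faithfully on a Hilbert space $H$.
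For projections $e,w\in A$, not necessarily orthogonal, consider the real Banach
space
$$E(e,w)=\{(h,b): h=h^*\in eAe,\ b\in wAe\},$$
with the maximum norm, and its open subset
$$\Om(e,w)=\{(h,b)\in E(e,w): h^2+b^*b\mbox{ is invertible in }eAe\}.$$
Thus $(h,b)\in\Om(e,w)$ if and only if $\xi\mapsto(h\xi,b\xi)$ is bounded below
on $eH$. Observe that $\Om(e,w)$ is invariant under multiplication by positive
scalars, and that $E(g,w)\subseteq E(e,w)$ if $g\leq e$.

The two technical lemmas that follow are forms of Gaussian elimination. In the
first we eliminate a piece of $e$ on which $b$ is left invertible. This uses up a
piece of $w$, but an off-diagonal corner of $h$ takes its place, so that $w$ does
not decrease.

\begin{lem}
\label{pivot}
Let $e=g+g'$ be an orthogonal sum of projections, and let $s$ be a partial
isometry with $s^*s=g'$ and $r:=ss^*\leq w$. Let $O$ be the open set of all
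$y=(h,b)\in E(e,w)$ such that $s^*bg'$ is invertible in $g'Ag'$. For $y\in O$, put
$$t=(s^*bg')^{-1}s^*bg,\qquad\gamma=g-t,\qquad
\rho(y)=(\gamma^*h\gamma,\ sh\gamma+b\gamma)\in E(g,w).$$
\begin{itemize}
\item[$(a)$] We have $y\in\Om(e,w)$ if and only if $\rho(y)\in\Om(g,w)$.
\item[$(b)$] There is a map $\tau:O\times E(g,w)\to E(e,w)$ such that
$y+\tau(y,d)\in O$,
$$\rho(y+\tau(y,d))=\rho(y)+d,\qquad\mbox{and}\qquad
\|\tau(y,d)\|\leq 3(1+\|t\|)^2\|d\|.$$
\end{itemize}
\end{lem}
\pf Since $t\in g'Ag$, the element $L=e-t=\gamma+g'$ is invertible in $eAe$, with
inverse $e+t$. Note also that $s^*b\gamma=0$, so $b\gamma=(w-r)b\gamma$.

$(a)$. Write $\xi\in eH$ as $\gamma\xi_1+\xi_2$, with $\xi_1\in gH$ and
$\xi_2\in g'H$. Then $s^*b\xi=s^*bg'\xi_2$, which controls $\xi_2$. Hence $(h,b)$
is bounded below on $eH$ if and only if $(h\gamma,b\gamma)$ is bounded below on
$gH$. Here we may replace $h\gamma$ by
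$L^*h\gamma=\gamma^*h\gamma+g'h\gamma$. Since $\gamma^*h\gamma$ and $g'h\gamma$
have orthogonal ranges, and so do $sh\gamma$ and $b\gamma$, we have
$$\|L^*h\gamma\xi_1\|^2+\|b\gamma\xi_1\|^2
=\|\gamma^*h\gamma\xi_1\|^2+\|(sh\gamma+b\gamma)\xi_1\|^2.$$
This proves $(a)$.

$(b)$. For $d=(d_1,d_2)$, let $\tau(y,d)=(h',b')$, where
$$h'=(L^{-1})^*(d_1+s^*d_2+d_2^*s)L^{-1},\qquad b'=(w-r)d_2.$$
The norm estimate is clear. As $s^*b'=0$, adding $(h',b')$ to $y$ changes neither
$s^*bg'$ nor $t$. Since $\gamma=Lg$ and $sg=0$, we have
$L^*h'\gamma=d_1+s^*d_2$. Therefore $\gamma^*h'\gamma=d_1$ and
$sh'\gamma=rd_2$. Finally $b'\gamma=(w-r)d_2$, so $\rho$ increases by $d$.\qed

\begin{lem}
\label{local}
Let $y_0\in E(e,w)$ and $\eta>0$. There exist a projection $g\leq e$, an open
ball $V$ centred at $y_0$, and maps $\theta:V\to E(g,w)$ and
$\sigma:V\times E(g,w)\to E(e,w)$ such that, for all $y\in V$ and $d\in E(g,w)$:
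\begin{itemize}
\item[$(a)$] $\|\theta(y)\|<12\eta$ and
$\|\sigma(y,d)-y\|\leq 12\|d-\theta(y)\|$, so that $\sigma(y,\theta(y))=y$;
\item[$(b)$] $\sigma(y,d)\in\Om(e,w)$ if and only if $d\in\Om(g,w)$.
\end{itemize}
\end{lem}
\pf Write $y_0=(h_0,b_0)$. We first eliminate the part of $e$ on which $h_0$ is
large. Choose a self-adjoint $h_1\in eAe$ with finite spectrum and
$\|h_0-h_1\|<\eta/2$. Let $f$ be its spectral projection in $eAe$ for
$[-\eta,\eta]$, and put $f'=e-f$. Then $f'h_0f'$ is invertible in $f'Af'$, and
$$\|(f'h_0f')^{-1}\|<2/\eta,\qquad\|f'h_0f\|<\eta/2,\qquad\|fh_0\|<3\eta/2.$$
For any $y=(h,b)$ with $f'hf'$ invertible, define
$$\gamma_1=f-(f'hf')^{-1}f'hf,\qquad \rho_1(y)=(fh\gamma_1,\,b\gamma_1)\in E(f,w).$$
We have $f'h\gamma_1=0$. Writing $\xi=\gamma_1\xi_1+\xi_2$ with $\xi_1\in fH$ and
$\xi_2\in f'H$, we get $f'h\xi=f'hf'\xi_2$. As in Lemma \ref{pivot}, it follows
that $y\in\Om(e,w)$ if and only if $\rho_1(y)\in\Om(f,w)$. Also,
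\begin{equation}
\label{shift}
\rho_1(y+d)=\rho_1(y)+d\qquad\mbox{for all }d\in E(f,w).
\end{equation}
Put $\rho_1(y_0)=(\hat h,\hat b)$. At $y_0$ we have $\|\gamma_1\|<2$, so
$\|\hat h\|<3\eta$.

Next we eliminate the part of $f$ on which $\hat b$ is large. Choose a positive
$a\in fAf$ with finite spectrum and $\|a-\hat b^*\hat b\|<\eta^2/2$. Let $g$ be
its spectral projection in $fAf$ for $[0,\eta^2]$, and put $g'=f-g$. Then
$$\|\hat bg\|<2\eta,\qquad g'\hat b^*\hat bg'\geq(\eta^2/2)g',\qquad
\|g'\hat b^*\hat bg\|<\eta^2/2.$$
Let $s$ be the polar part of $\hat bg'$, and apply Lemma \ref{pivot} to
$f=g+g'$ and $s$. The point $(\hat h,\hat b)$ belongs to $O$, and there
$t=(g'\hat b^*\hat bg')^{-1}g'\hat b^*\hat bg$. Thus $\|t\|<1$ and
$\|\gamma\|<2$. Since $(w-r)\hat bg'=0$, we have $\hat b\gamma=(w-r)\hat bg$.
Hence $\|\rho(\hat h,\hat b)\|<12\eta$.

By continuity there is a ball $V$ centred at $y_0$ on which
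$\theta=\rho\circ\rho_1$ is defined, $\|\theta\|<12\eta$, and the element $t$
attached to $\rho_1(y)$ has norm less than $1$. Set
$$\sigma(y,d)=y+\tau(\rho_1(y),\,d-\theta(y)).$$
Then $(a)$ holds. By (\ref{shift}) and Lemma \ref{pivot} $(b)$, we have
$\rho(\rho_1(\sigma(y,d)))=d$, which gives $(b)$.\qed
\espai
We come to the general position theorem. Its two parts are proved together, each
one feeding the other.

\begin{prop}
\label{genpos}
For every $n\geq 0$ and all projections $e,w\in A$, the following hold.
\begin{itemize}
\item[$(D_n)$] If $e\prec_n w$, then $\Om(e,w)$ is $n$-dense in $E(e,w)$.
\item[$(C_n)$] If $e\prec_{n+1}w$, then every map $S^n\to\Om(e,w)$ extends to a
map $D^{n+1}\to\Om(e,w)$.
\end{itemize}
\end{prop}
\pf Statement $(D_0)$ holds because the invertible self-adjoint elements of $eAe$
are dense in its self-adjoint part. So it suffices to prove two implications.

{\it $(D_n)$ implies $(C_n)$.} Let $e\prec_{n+1}w$. By Lemma \ref{rank}, we can
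write $e=e_1+\dots+e_N$, where $wAw$ contains $n+1$ orthogonal copies of each
$e_i$. We argue by induction on $N$. If $N=0$, then $\Om(e,w)$ is a point.

For $N\geq 1$, put $g'=e_N$ and $g=e-e_N$. Choose $s$ with $s^*s=g'$ and
$r=ss^*\leq w$, in such a way that $w-r$ dominates $n$ orthogonal copies of $r$.
Then $e\prec_n w-r$. Indeed, let $\varphi$ be irreducible with
$\varphi(e)\neq 0$. If $\varphi(r)=0$, then $\varphi(w-r)=\varphi(w)$; and if
$\varphi(r)\neq 0$, then $\varphi(w-r)$ dominates $n$ nonzero orthogonal
projections.

Let $\alpha=(h,b):S^n\to\Om(e,w)$ be given. Small perturbations do not change its
homotopy class. So, by $(D_n)$, we may assume that $(h,(w-r)b)$ takes values in
$\Om(e,w-r)$. Then $\alpha$ stays in $\Om(e,w)$ however we alter $rb$, and we
deform $rb$ linearly to the constant $s$. Now $\alpha$ takes values in the affine
subspace $\Lambda=\{(h,b): rb=s\}$, which is contained in the set $O$ of Lemma
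\ref{pivot}.

Extend $\alpha$ to $\bar\alpha:D^{n+1}\to\Lambda$. By Lemma \ref{pivot} $(a)$ and
the induction hypothesis, $\rho\circ\alpha$ extends to a map
$\beta:D^{n+1}\to\Om(g,w)$. The map
$$\bar\alpha+\tau(\bar\alpha,\ \beta-\rho\circ\bar\alpha)$$
extends $\alpha$, and its composition with $\rho$ is $\beta$. Hence it takes
values in $\Om(e,w)$.

{\it For $n\geq 1$, the statements $(C_0),\dots,(C_{n-1})$ imply $(D_n)$.} Let
$e\prec_n w$. We verify the condition in Lemma \ref{top} $(a)$ at a point
$y_0\in E(e,w)$. Given $\eps>0$, apply Lemma \ref{local} with $288\eta<\eps/2$,
and shrink $V$ so that its radius is at most $\eps/2$.

Let $\alpha:S^j\to V\cap\Om(e,w)$, where $j<n$, and extend it to
$\bar\alpha:D^{j+1}\to V$. The map $\theta\circ\alpha$ takes values in
$\Om(g,w)$, and $g\prec_{j+1}w$. By $(C_j)$, it extends to
$\beta:D^{j+1}\to\Om(g,w)$. Dividing $\beta$ pointwise by
$\max\{1,\|\beta\|/(12\eta)\}$, which does not alter it on $S^j$, we may assume
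that $\|\beta\|\leq 12\eta$. Then $\sigma(\bar\alpha,\beta)$ extends $\alpha$,
takes values in $\Om(e,w)$, and lies within $12\cdot 24\eta<\eps/2$ of
$\bar\alpha$. It therefore takes values in $B(y_0,\eps)$, as required.\qed

\begin{prop}
\label{corner}
Let $p,z\in A$ be orthogonal projections with $z\prec_n p$, and put $q=p+z$. Then
$\pi_k(U(qAq),U(pAp))=0$ for $1\leq k\leq n$.
\end{prop}
\pf We may assume that $q=1$. Let $U_0$ be the identity component of $U(A)$, and
consider its open subset
$$G=\{u\in U_0: (1+u)z\mbox{ is left invertible on }z\}.$$
We claim that $G\subseteq U_0$ satisfies the hypothesis of Lemma \ref{top} $(b)$.

For a unitary $v$ with $v^2=-1$, let $V_v$ be the open set of all unitaries $u$
such that $v-u$ is invertible. The Cayley transform of $v^*u$,
$$c(u)=i(v-u)^{-1}(v+u)=i\big(2(v-u)^{-1}v-1\big),$$
defines a homeomorphism from $V_v$ onto the self-adjoint part of $A$. As
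$-1\in V_v$, we have $V_v\subseteq U_0$. The resolvent identity gives
$$c(u)-c(-1)=2i(v-u)^{-1}(1+u)(1+v^*)^{-1}.$$
Consequently
$$T(u):=(1+v)\big(c(u)-c(-1)\big)(1+v^*)=2i(1+v)(v-u)^{-1}(1+u)$$
is also a homeomorphism from $V_v$ onto the self-adjoint part of $A$. Since
$T(u)$ is an invertible element times $1+u$, we have $u\in G$ if and only if
$T(u)z$ is left invertible on $z$. This means that
$(zT(u)z,\,pT(u)z)\in\Om(z,p)$. So $T$ identifies $V_v$ with
$E(z,p)\times(pAp)_{sa}$, and $G\cap V_v$ with $\Om(z,p)\times(pAp)_{sa}$. The
latter set is $n$-dense, by Proposition \ref{genpos}.

To see that the sets $V_v$ cover $U_0$, let $u\in U_0$. By (R3) there is a unitary
$u_1$ with finite spectrum and $\|u-u_1\|<1$. Put $v=\chi(u_1)$, where
$\chi(\lambda)=-i$ if ${\rm Im}\,\lambda>0$, and $\chi(\lambda)=i$ otherwise. Then
$v^2=-1$ and $\|(v-u_1)^{-1}\|\leq 1/\sqrt2$, so $u\in V_v$. This proves the
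claim.

Now let $S=\{x\in Az: x^*x=z\}$. The map $u\mapsto uz$ makes $U(A)$ a locally
trivial bundle over a union of components of $S$, and the fibre over $z$ is
$U(pAp)$. Hence it induces a bijection $\pi_k(U(A),U(pAp))\to\pi_k(S,z)$. For
$x,x'\in S$ and $0\leq\lambda\leq 1$ we have
$$|(1-\lambda)x+\lambda x'|^2=(1-2\lambda)^2z+\lambda(1-\lambda)|x+x'|^2.$$
So, if $x+x'$ is left invertible on $z$, the polar parts of
$(1-\lambda)x+\lambda x'$ form a path in $S$ from $x$ to $x'$. This path depends
continuously on $(x,x')$, and it is constant if $x=x'$.

Let $u:(D^k,S^{k-1})\to(U(A),U(pAp))$ represent a relative homotopy class, where
$1\leq k\leq n$. Its image lies in $U_0$, and on $S^{k-1}$ we have $(1+u)z=2z$. By
the claim, there is $u':D^k\to G$ with $u'=u$ on $S^{k-1}$ and $\|u-u'\|<1$. Both
$uz+u'z$ and $u'z+z$ are everywhere left invertible on $z$. Thus $uz$ is
homotopic to $u'z$, and $u'z$ to the constant map $z$, relative to $S^{k-1}$.\qed

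\begin{prop}
\label{stab}
If $A$ has no irreducible representation of dimension less than $n$, then
$\pi_k(U_m(A),U(A))=0$ for $1\leq k\leq n$ and all $m\geq 2$.
\end{prop}
\pf Let $u:(D^k,S^{k-1})\to(U_m(A),U(A))$ represent a relative homotopy class.
For a projection $p$ far enough along an approximate unit of $A$, the map
$1+p^{(m)}(u-1)p^{(m)}$ is uniformly close to $u$. Taking polar parts along the
segment between them, we may assume that $u$ maps into $(U_m(pAp),U(pAp))$.

By Lemma \ref{rank} with $B=A$, we have $p=\sum_ip_i$, where $A$ contains a
projection $f_i$ equivalent to $p_i^{(n)}$. Adding to $p$ a suitable projection
from an approximate unit of $(1-p)A(1-p)$, we get a projection $q\geq p$ in $A$
with $\|f_i-qf_i\|<1$ for all $i$. Then $f_i\precsim q$, so $p\prec_n q$. Now
apply Proposition \ref{corner} in $M_m(A)$ to the projections $q\oplus 0$ and
$z=0\oplus p^{(m-1)}$.\qed
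\espai
Recall that, for an ideal $J$ of $A$, the map $U(A)\to U(A/J)$ is a Serre
fibration with fibre $U(J)$. The maps $\kappa_k$ carry its long exact sequence to
that of $K$-theory (see \cite{th}). We use this to obtain the optimal range, and
to handle finite-dimensional representations. The ideals $A_d$ and the spaces
$X_d$ are those of Section 1.

\begin{theor}
\label{main}
Let $A$ be a \C\ with real rank zero.
\begin{itemize}
\item[$(a)$] Let $n\geq 1$, and suppose that $A$ has no irreducible
representation of dimension less than $n$. Then
$\kappa_k:\pi_k(U(A))\to K_{k+1}(A)$ is injective for $k=0$, bijective for
$1\leq k\leq 2n-1$, and surjective for $k=2n$.
\item[$(b)$] For arbitrary $A$ and $k\geq 1$, put $n=\lfloor k/2\rfloor+1$. The
groups $G_d=\pi_k(U(A_d))$ embed naturally in $\pi_k(U(A))$ and form a chain
$$\pi_k(U(A))=G_1\supseteq G_2\supseteq\dots\supseteq G_n,$$
in which $G_n\cong K_{k+1}(A_n)$ and
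$G_d/G_{d+1}\cong C_c(X_d,\pi_k(U(d)))$ for $1\leq d<n$.
\end{itemize}
\end{theor}
\pf $(a)$. Say that a \C\ has property $(P)$ if $\kappa_k$ is injective for
$0\leq k\leq 2n-1$ and surjective for $1\leq k\leq 2n$. If an ideal $J$ of a \C\
$B$ and the quotient $B/J$ have $(P)$, then so does $B$, by the four lemma.
Indeed, injectivity for $B$ in degree $k$ requires injectivity for $J$ and $B/J$
in degree $k$, and surjectivity for $B/J$ in degree $k+1$. Surjectivity for $B$ in
degree $k\geq 1$ requires surjectivity for $J$ and $B/J$ in degree $k$, and
injectivity for $J$ in degree $k-1$.

The ideal $A_{2n}$ has $(P)$, by Proposition \ref{stab} with $2n$ in place of $n$.
For $n\leq d<2n$, the quotient $A_d/A_{d+1}$ has $(P)$ by Lemma \ref{homog}. Hence
$A=A_n$ has $(P)$.

$(b)$. By Lemma \ref{homog}, every element of $\pi_j(U(A_d/A_{d+1}))$ comes from
a finite-dimensional subalgebra. By Lemma \ref{lift}, it lifts to
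$\pi_j(U(A_d))$. Applying this for $j=k$ and $j=k+1$, we extract from the long
exact sequence a short exact sequence
$$0\to G_{d+1}\to G_d\to C_c(X_d,\pi_k(U(d)))\to 0.$$
Finally $G_n\cong K_{k+1}(A_n)$ by $(a)$, since $k\leq 2n-1$.\qed

\begin{rema}
\label{sharp}
{\rm The bounds in $(a)$ are optimal. For $A=M_n$ with $n\geq 2$, the map
$\kappa_{2n}$ is not injective, because $\pi_{2n}(U(n))\cong\mathbb Z/n!$. If $A$
is any \C\ with real rank zero that has an irreducible representation of
dimension $n$, then $\kappa_{2n+1}$ is not surjective, because $K_0(A)$ maps onto
$K_0(M_n)=\mathbb Z$ while $\pi_{2n+1}(U(n))$ is finite. Note also that, by
applying $(a)$ to both $A$ and $M_m(A)$, we can enlarge the range in Proposition
\ref{stab} to $1\leq k\leq 2n$.}
\end{rema}

\begin{corol}
For every \C\ $A$ with real rank zero, the natural maps $\pi_1(U(A))\to K_0(A)$
and $\pi_2(U(A))\to K_1(A)$ are isomorphisms.
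\end{corol}
\pf Theorem \ref{main} $(a)$ with $n=1$ gives everything except the injectivity
of $\kappa_2$. Since $\pi_2(U(1))=0$, part $(b)$ shows that
$\pi_2(U(A))\cong K_1(A_2)$. The map $K_1(A_2)\to K_1(A)$ is injective, because
projections over $A/A_2$ lift and so the exponential map vanishes.\qed
\espai
A \C\ $A$ is {\it $K$-stable} if all the inclusions $U_m(A)\to U_{m+1}(A)$ are weak
homotopy equivalences. It has {\it weak cancellation} if any two projections in
$A$ that generate the same ideal $J$, and have the same class in $K_0(J)$, are
equivalent. For algebras with real rank zero this property passes to matrices and
is equivalent to separativity (see \cite{per}, Section 3).

\begin{corol}
Let $A$ have real rank zero. The maps $\kappa_k$ are bijective for all $k\geq 1$
if and only if $A$ has no finite-dimensional irreducible representations. In that
case $A$ is $K$-stable if and only if $\kappa_0$ is surjective, and this holds
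whenever $A$ has weak cancellation.
\end{corol}
\pf The first two assertions follow from Remark \ref{sharp} and from Theorem
\ref{main} $(a)$, applied to every $M_m(A)$. By Theorem 3.1 in \cite{agor},
$\kappa_0$ is surjective for unital separative \Cs\ with real rank zero. Every
element of $K_1(A)$ comes from a corner $pAp$, so the last assertion follows.\qed

\section{Index theory for families}

Let $I$ be an ideal of a unital \C\ $A$. An element $x\in A$ is {\it Fredholm
relative to $I$} if its image $\bar x$ in $A/I$ is invertible. Its index is the
image of $[\bar x]$ under the connecting map $K_1(A/I)\to K_0(I)$. If $X$ is
compact, a map $x:X\to A$ with Fredholm values is a Fredholm element of $C(X,A)$
relative to $C(X,I)$. It therefore has an index
$$\ind(x)\in K_0(C(X,I)).$$
From now on, $X$ is a connected finite CW complex with a base point $t_0$. We
need one standard fact from obstruction theory.

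\begin{lem}
\label{bundle}
Let $P\subseteq P'$ be Serre fibrations over $X$, with fibres $F\subseteq F'$ over
$t_0$. Suppose that $\pi_k(F',F)=0$ for $1\leq k\leq\dim X$ and all base points
in $F$. If $P'$ has a section whose value at $t_0$ can be joined to $F$ by a path
in $F'$, then $P$ has a section.
\end{lem}
\pf By the homotopy lifting property, any map $(D^k,S^{k-1})\to(P',P)$ can be
deformed, through maps of pairs, into $(F',F)$. If $1\leq k\leq\dim X$, it can
then be deformed into $P$, and hence also by a deformation that fixes $S^{k-1}$.
The given section lies in a path component of $P'$ that meets $P$. Working
skeleton by skeleton, we deform it to a map $X\to P$. The projection of this map
to $X$ is homotopic to the identity, and lifting the homotopy to $P$ yields a
section.\qed

\begin{theor}
\label{index}
Let $A$ be a unital \C, and let $I$ be any ideal of $A$ with real rank zero. Let
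$x:X\to A$ be a map whose values are Fredholm relative to $I$. The following are
equivalent:
\begin{itemize}
\item[$(a)$] there is a map $y:X\to GL_1(A)$ with $x(t)-y(t)\in I$ for all $t$;
\item[$(b)$] $\ind(x)=0$ in $K_0(C(X,I))$, and $x(t_0)\in GL_1(A)+I$.
\end{itemize}
\end{theor}
\pf That $(a)$ implies $(b)$ follows from exactness. Assume $(b)$, and choose
$y_0\in GL_1(A)$ with $y_0-x(t_0)\in I$. Let $n=\max\{1,\dim X\}$ and $J=I_n$. We
first reduce the problem from $I$ to $J$.

Suppose that $x$ is Fredholm relative to $I_d$. By Lemma \ref{homog}, the ideal
$D=I_d/I_{d+1}$ of $B=A/I_{d+1}$ has an approximate unit of central projections,
and these are central in $B$. The image $\tilde x$ of $x$ in $C(X,B)$ is
invertible modulo $C(X,D)$. Hence $c+(1-c)\tilde x$ is invertible for one of these
projections $c$. So we can alter $x$ by an element of $C(X,I_d)$ to make it
Fredholm relative to $I_{d+1}$. After $n-1$ such steps, $x$ is Fredholm relative
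to $J$.

Let $x_0'$ be an inverse of $x(t_0)$ modulo $J$. The element $y_0x_0'$ lies in
$1+I$ and is invertible modulo $J$. Multiplying $x$ on the left by it, we may
also assume that $x(t_0)-y_0\in J$.

Every element of $K_1(C(X,I_d/I_{d+1}))$ comes from $C(X,F)$ for some
finite-dimensional subalgebra $F$, by Lemma \ref{homog}. It therefore lifts to
$K_1(C(X,I_d))$, by Lemma \ref{lift}. Thus
$K_0(C(X,I_{d+1}))\to K_0(C(X,I_d))$ is injective for every $d$. By naturality,
the index of $x$ relative to $J$ is zero.

Let bars now denote images modulo $J$, and put
$$P_m=\{(t,y)\in X\times GL_m(A):\ \bar y=\overline{x(t)}\oplus 1_{m-1}\}.$$
This is a Serre fibration over $X$, being a pullback of
$GL_m(A)\to GL_m(A/J)$. We regard $P_1$ as a subspace of $P_m$ by means of
$y\mapsto y\oplus 1_{m-1}$. Let $\Gamma_m$ be the group of invertibles in
$1+M_m(J)$. Multiplication by $y_0\oplus 1_{m-1}$ identifies the pair of fibres
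over $t_0$ with $(\Gamma_m,\Gamma_1)$, which deformation retracts onto
$(U_m(J),U(J))$. By Proposition \ref{stab}, its relative homotopy groups vanish in
degrees $1,\dots,n$. This holds at every base point, by translation.

Since the index vanishes, $[\bar x]$ comes from $K_1(C(X,A))$. So, for some
$m\geq 2$, the element $\bar x\oplus 1_{m-1}$ is homotopic to the image of an
element of $GL_m(C(X,A))$. It is then itself such an image; in other words, $P_m$
has a section. Multiplying this section by a constant element of $\Gamma_m$, we
may assume that its value at $t_0$ is $y_0\oplus 1_{m-1}$. By Lemma \ref{bundle},
$P_1$ has a section, and this gives $(a)$.\qed

\begin{corol}
If, in addition, $I$ has weak cancellation, then $x$ can be perturbed by an
element of $C(X,I)$ to a family of invertibles if and only if $\ind(x)=0$.
\end{corol}
\pf If $\ind(x)=0$, then $x(t_0)$ has index zero. By Theorem 3.1 in \cite{per}, a
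Fredholm element of index zero, relative to an ideal with real rank zero and weak
cancellation, lies in $GL_1(A)+I$. Now use Theorem \ref{index}.\qed
\espai
Cancellation of projections behaves in the same way. When $A$ is the algebra of
compact operators, the next result is the classical cancellation theorem for
complex vector bundles of rank at least $\frac12\dim X$.

\begin{corol}
Let $A$ have real rank zero, and let $p,q\in C(X,A)$ be projections with the same
class in $K_0(C(X,A))$. Suppose that $e=p(t_0)$ is full in $A$ and equivalent to
$q(t_0)$, and that $eAe$ has no irreducible representation of dimension less than
$\frac12\dim X$. Then $p$ and $q$ are equivalent in $C(X,A)$.
\end{corol}
\pf The constant projection $e$ is full in $C(X,A)$. Hence, for some $m$, there
is a partial isometry $s$ over $C(X,A)$ from $p\oplus e^{(m)}$ to
$q\oplus e^{(m)}$. Let $v$ be a partial isometry from $e$ to $q(t_0)$, and put
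$u=s(t_0)^*(v\oplus e^{(m)})\in U_{m+1}(eAe)$.

Let $P$ be the space of partial isometries from $p(t)$ to $q(t)$, for $t\in X$.
Let $P'$ be the corresponding space for $p\oplus e^{(2m+1)}$ and
$q\oplus e^{(2m+1)}$. These are locally trivial bundles over $X$, and the pair of
fibres is $(U_{2m+2}(eAe),U(eAe))$. The section $s\oplus u$ of $P'$ has value
$(v\oplus e^{(2m+1)})(u^*\oplus u)$ at $t_0$, which is homotopic in the fibre to
$v\oplus e^{(2m+1)}$. By Remark \ref{sharp} and Lemma \ref{bundle}, $P$ has a
section.\qed
\espai
Finally, let $A$ be any simple, unital, infinite-dimensional \C\ with real rank
zero. Theorem \ref{main} applies to all its nonzero corners, and gives
$\pi_k(U(A))\cong K_{k+1}(A)$ for $k\geq 1$. If $p\neq 0,1$ is a projection, its
unitary orbit $\mathcal P$ is the base of a fibration with total space $U(A)$ and
fibre $U(pAp)\times U((1-p)A(1-p))$. On homotopy groups of positive degree, the
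inclusion of the fibre induces the addition map $K_*(A)\oplus K_*(A)\to K_*(A)$.
Hence $\pi_k(\mathcal P,p)\cong K_k(A)$ for $k\geq 2$. In these degrees, then,
Zhang's computations in \cite{zh2} and \cite{zh3} hold without assuming either
stable rank one or pure infiniteness.

\end{document}
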